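# A short proof of the Cai–Hall theorem on prediction in functional linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Hall (2006) proved that functional principal component regression estimates a fixed linear functional of the slope at the minimax rate. We give a short, self-contained proof for the same estimator, the same cut-off and the same risk. The proof never approximates an individual empirical eigenfunction, so it needs no condition on eigenvalue spacings. One two-point construction gives the matching lower bound in all three regimes. A variant of the argument weakens the smoothness assumption from $\beta\ge\alpha+2$ to $\beta>1$.

## 1. Setting and results

Let $H=L^2(\mathcal I)$ for a bounded interval $\mathcal I$. We write $\|\cdot\|$ for the norm of $H$ and for the operator norm, and put $(f\otimes g)v=\langle g,v\rangle f$. We observe independent copies $(X_i,Y_i)$, $1\le i\le n$, of $(X,Y)$, where
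$$Y=a+\langle b,X\rangle+\varepsilon .$$
Here $E\|X\|^2<\infty$, and $\varepsilon$ is independent of $X$, with mean $0$ and variance $\sigma^2$. The aim is to estimate $\langle b,x\rangle$ for a fixed $x\in H$.

The covariance operator $K$ of $X$ has an orthonormal eigenbasis $(\phi_j)$ with eigenvalues $\theta_1\ge\theta_2\ge\cdots$. For $f\in H$ put $f_j=\langle f,\phi_j\rangle$. Throughout, $\alpha>1$, $\beta>1$, $\gamma>\frac12$, and
$$C^{-1}j^{-\alpha}\le\theta_j\le Cj^{-\alpha},\qquad |b_j|\le C_1j^{-\beta},\qquad |x_j|\le C_2j^{-\gamma}\qquad(j\ge1).$$
Let $\mathcal B$ be the set of all $b$ satisfying the middle condition.

**The estimator.** Bars denote sample means. Put
$$\hat K=\frac1n\sum_i(X_i-\bar X)\otimes(X_i-\bar X),\qquad \hat g=\frac1n\sum_i(Y_i-\bar Y)(X_i-\bar X).$$
Let $\hat\theta_1\ge\hat\theta_2\ge\cdots$ be the eigenvalues of $\hat K$. Let $\hat\phi_j$ be corresponding orthonormal eigenfunctions, chosen as measurable functions of the $X_i$. Define
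$$R=\sum_{j\le m}\hat\theta_j^{-1}\,\hat\phi_j\otimes\hat\phi_j,\qquad \hat b=R\hat g .$$
Fix arbitrary $C_3,C_4,C_5>0$. Put $\tilde b=\hat b$ if $\hat b$ is defined and $\|\hat b\|\le C_4n^{C_5}$. Otherwise let $\tilde b$ be the constant function $C_3$.

The cut-off $m$ is any integer sequence with $m/m_0$ bounded away from $0$ and $\infty$. The value $m_0$ and the rate $\tau$ are as follows.

| regime | $m_0$ | $\tau$ |
|---|---|---|
| $2\gamma>\alpha+1$ | $n^{1/(2(\beta+\gamma-1))}$ | $n^{-1}$ |
| $2\gamma=\alpha+1$ | $(n/\log n)^{1/(\alpha+2\beta-1)}$ | $n^{-1}\log n$ |
| $2\gamma<\alpha+1$ | $n^{1/(\alpha+2\beta-1)}$ | $n^{-2(\beta+\gamma-1)/(\alpha+2\beta-1)}$ |

### Previously known results

The main theorem of Cai and Hall [2, Theorem 4.1] is the bound
$$\sup_{b\in\mathcal B}E\langle\tilde b-b,x\rangle^2=O(\tau).\tag{1}$$
They assume that $\varepsilon$ has finite moments of all orders. With $\xi_j=\langle X-EX,\phi_j\rangle$, they also assume:

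- **(H1)** $\theta_j-\theta_{j+1}\ge C^{-1}j^{-\alpha-1}$ for all $j$.
- **(H2)** $E|\xi_j|^{2r}\le C(r)\theta_j^r$ for all $j$ and all $r\ge2$.
- **(H3)** $E(\xi_{j_1}\xi_{j_2}\xi_{j_3}\xi_{j_4})=0$ unless each index is repeated.
- **(H4)** $\beta\ge\alpha+2$.

Their Theorem 4.2 is a matching lower bound for Gaussian $X$ and $\varepsilon$.

Their proof of (1) expands each $\hat\phi_j-\phi_j$ and tracks the leading terms and remainders through several weighted sums. It takes six subsections and 37 numbered displays, with several calculations omitted. It is the only earlier proof of (1) that I know.

Johannes and Schenk [6] obtain minimax rates for more general linear functionals. They work over ellipsoids and use a different estimator, a Galerkin estimator in a prescribed basis. Principal component regression has also been analysed without spacing conditions, for example by Blanchard and Mücke [1], Hucker and Wahl [5], and Kim et al. [7]. Those results concern global losses such as $\|K^{1/2}(\hat b-b)\|^2$, rather than the error at a fixed $x$.

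### What is new

The main contribution is the three-step proof, in Section 3, of the following theorem.

**Theorem 1.** *If $\|X\|$ and $\varepsilon$ have finite moments of all orders and $\beta>\alpha+1$, then (1) holds.*

This contains [2, Theorem 4.1]. Indeed, (H4) implies $\beta>\alpha+1$, and (H2) with Minkowski's inequality gives $E\|X-EX\|^{2r}\le C(r)(\sum_j\theta_j)^r<\infty$. Conditions (H1) and (H3) are not needed.

The idea is as follows. Given the design, the bias is exactly $-\langle Qb,Qx\rangle$, where $Q$ projects onto the discarded empirical components. The Cauchy–Schwarz bound $\|Qb\|\,\|Qx\|$ already has the right order. To control these norms, we need only that $Q$ nearly annihilates $\phi_j$ when $\theta_j\ge3\theta_m$, and this follows directly from the eigenvalue equation.

Section 4 proves the lower bound [2, Theorem 4.2] without assuming that $X$ is Gaussian.

**Theorem 2.** *Suppose that $a=0$, $EX=0$, $\varepsilon\sim N(0,\sigma^2)$ with $\sigma>0$, and $|x_j|\ge C_6^{-1}j^{-\gamma}$ for all $j$ and some $C_6>0$. Then there is $C_7>0$ such that, for all large $n$ and every estimator $\hat T$,*
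$$\sup_{b\in\mathcal B}E\big(\hat T-\langle b,x\rangle\big)^2\ge C_7\tau .$$

The centring $EX=0$ is also used in [2, Section 6]. It cannot simply be dropped: if $a=0$ and $EX=x$, then $\bar Y$ has risk $O(n^{-1})$.

Section 5 extends the upper bound to the whole parameter range of the lower bound. It is not needed for the theorems of Cai and Hall.

**Theorem 3.** *If (H2) holds and $\varepsilon$ has finite moments of all orders, then (1) holds for all $\alpha>1$, $\beta>1$, $\gamma>\frac12$.*

Beyond the spectral theorem, the only operator theory we use is the min–max formula for positive compact operators,
$$\theta_j=\max_{\dim L=j}\ \min_{v\in L,\ \|v\|=1}\langle Kv,v\rangle,$$
and its immediate consequence, Weyl's inequality $|\hat\theta_j-\theta_j|\le\|\hat K-K\|$.

## 2. Preliminaries

We take $n$ large. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ do not depend on $n$, on running indices, or on $b\in\mathcal B$.

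**The rates.** Put $S_k=\sum_{j\le k}j^{\alpha-2\gamma}$. The terms with $j\ge k/2$ show that $S_k\gtrsim k^{\alpha+1-2\gamma}$. In the three regimes, $S_m$ has order $1$, $\log m$ and $m^{\alpha+1-2\gamma}$ respectively. Substituting $m\asymp m_0$ gives, in every regime,
$$m^{\alpha+2\beta-1}\lesssim n,\qquad m^{-2(\beta+\gamma-1)}\asymp\tau,\qquad S_m/n\asymp\tau.\tag{2}$$
In particular $n^{-1}\lesssim\tau$. We will not need to distinguish the regimes again.

**A standard moment bound.**

**Lemma.** *Let $W,W_1,\dots,W_n$ be i.i.d. in a real separable Hilbert space. For even $p\ge2$ with $E\|W\|^p<\infty$,*
$$E\|\bar W-EW\|^p\le c_p\,n^{-p/2}E\|W\|^p,$$
*where $c_p$ depends only on $p$.*

*Proof.* At the cost of a factor $2^p$, assume $EW=0$. Expand $\|\sum_iW_i\|^p$ as a sum of products $\langle W_{i_1},W_{i_2}\rangle\cdots\langle W_{i_{p-1}},W_{i_p}\rangle$. A product in which some index occurs exactly once has mean zero. The other products involve at most $p/2$ distinct indices, so there are $O(n^{p/2})$ of them. By Hölder's inequality, each has mean at most $E\|W\|^p$. Divide by $n^p$. ∎

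## 3. Proof of Theorem 1

Put
$$\lambda=\theta_m\asymp m^{-\alpha},\qquad \Delta=\hat K-K,\qquad \eta=\frac1n\sum_i\varepsilon_i(X_i-\bar X).$$
Let $Q$ be the orthogonal projection onto $\{\hat\phi_1,\dots,\hat\phi_m\}^\perp$. The model gives $\hat g=\hat Kb+\eta$. Hence, whenever $\hat\theta_m>0$,
$$\hat b=(I-Q)b+R\eta.\tag{3}$$

### Step 1. Reduction to bias and variance

With $Z_i=X_i-EX$ we have
$$\Delta=\big(\overline{Z\otimes Z}-K\big)-\bar Z\otimes\bar Z,\qquad \eta=\overline{\varepsilon Z}-\bar\varepsilon\,\bar Z.\tag{4}$$
Apply the Lemma to $Z$, $\varepsilon$, $\varepsilon Z$ and $Z\otimes Z$. For the last, use the Hilbert–Schmidt norm, which dominates the operator norm and satisfies $\|Z\otimes Z\|_{\rm HS}=\|Z\|^2$. We obtain
$$E\|\Delta\|^p+E\|\eta\|^p\lesssim n^{-p/2}\qquad\text{for each even }p.$$

Define the events
$$G=\{\|\Delta\|\le\lambda/2\},\qquad G'=G\cap\{\|\eta\|\le\lambda\}.$$
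Since $\alpha+2\beta-1>3\alpha$, (2) gives $\lambda\gtrsim n^{-1/3}$. By Markov's inequality, $1-P(G')\lesssim n^{-p/6}$ for each even $p$. On $G$, Weyl's inequality gives
$$\lambda/2\le\hat\theta_m\le3\lambda/2.\tag{5}$$

On $G'$, (3) and (5) give $\|\hat b\|\le\|b\|+2$, so $\tilde b=\hat b$ for large $n$. Also $|\langle\tilde b-b,x\rangle|\lesssim n^{C_5}$ always. Taking $p$ large, we see that the complement of $G'$ contributes $O(n^{-1})$ to the risk. The risk is therefore at most $E[1_G\langle\hat b-b,x\rangle^2]+O(n^{-1})$.

Now condition on the $X_i$. This fixes $G$, $Q$ and $R$, while $\eta$ has conditional mean $0$ and covariance $\sigma^2\hat K/n$. Since $R\hat KR=R$, (3) yields
$$E\langle\tilde b-b,x\rangle^2\le E\Big[1_G\Big(\langle Qb,Qx\rangle^2+\frac{\sigma^2}{n}\langle Rx,x\rangle\Big)\Big]+O(n^{-1}).\tag{6}$$
The next two steps are deterministic estimates on $G$.

### Step 2. The variance

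Put $u=Rx$ and $V=\langle u,x\rangle=\langle\hat Ku,u\rangle$. Since $u$ lies in the span of $\hat\phi_1,\dots,\hat\phi_m$, (5) gives $\lambda\|u\|^2\le2V$. Therefore
$$\sum_j(\theta_j+\lambda)u_j^2=V-\langle\Delta u,u\rangle+\lambda\|u\|^2\le V+\tfrac32\lambda\|u\|^2\le4V.$$
By Cauchy–Schwarz, $V^2=(\sum_ju_jx_j)^2\le4V\sum_jx_j^2/(\theta_j+\lambda)$. Splitting the last sum at $j=m$ gives
$$\langle Rx,x\rangle\le4\sum_j\frac{x_j^2}{\theta_j+\lambda}\lesssim S_m+m^{\alpha+1-2\gamma}\lesssim S_m.\tag{7}$$

### Step 3. The bias

Apply $Q$, which commutes with $\hat K$, to the equation $\theta_j\phi_j=(\hat K-\Delta)\phi_j$:
$$\theta_jQ\phi_j=\hat KQ\phi_j-Q\Delta\phi_j.$$
On the range of $Q$, the operator $\hat K$ has norm at most $\hat\theta_m\le3\lambda/2$. Hence
$$\|Q\phi_j\|\le2\|Q\Delta\phi_j\|/\theta_j\qquad\text{for }j\in J:=\{j:\theta_j\ge3\lambda\}.\tag{8}$$

Every $j\in J$ satisfies $j\le m$, and every $j\notin J$ satisfies $j>(3C^2)^{-1/\alpha}m$. So, if $|f_j|\lesssim j^{-s}$ with $s>\frac12$, then
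$$\|Qf\|\le\sum_{j\in J}|f_j|\,\|Q\phi_j\|+\Big(\sum_{j\notin J}f_j^2\Big)^{1/2}\lesssim\|\Delta\|\sum_{j\le m}j^{\alpha-s}+m^{1/2-s}.\tag{9}$$
Because $\beta>\alpha+1$ and $\gamma>\frac12$, this gives
$$\|Qb\|\lesssim\|\Delta\|+m^{1/2-\beta},\qquad \|Qx\|\lesssim m^{\alpha+1/2}\|\Delta\|+m^{1/2-\gamma}.$$
Using also $\|Qx\|\le\|x\|$ and $m^{\alpha+1-\beta}\le1$, we conclude that
$$|\langle Qb,Qx\rangle|\lesssim\|\Delta\|\,\|x\|+m^{1/2-\beta}\|Qx\|\lesssim\|\Delta\|+m^{1-\beta-\gamma}.\tag{10}$$

Insert (7) and (10) into (6), and use $E\|\Delta\|^2\lesssim n^{-1}$ and (2). Uniformly in $b\in\mathcal B$,
$$E\langle\tilde b-b,x\rangle^2\lesssim n^{-1}+m^{-2(\beta+\gamma-1)}+S_m/n\lesssim\tau.\qquad∎$$

## 4. Proof of Theorem 2

We use Le Cam's two-point method. The alternative is modelled on the classical least favourable direction $K^{-1}x$, truncated at $m$; compare the lower bound for ellipsoids in [6]. For a constant $c>0$, put
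$$h=\frac{c}{\sqrt{nS_m}}\sum_{j\le m}\operatorname{sign}(x_j)\,j^{\alpha-\gamma}\phi_j.$$
For $j\le m$, (2) gives
$$nS_m\gtrsim j^{\alpha+2\beta-1}S_j\gtrsim j^{2(\alpha+\beta-\gamma)}.$$
So we can fix $c$ small enough that $|h_j|\le C_1j^{-\beta}$ for all $j$, that is, $h\in\mathcal B$. By the definition of $S_m$,
$$n\langle Kh,h\rangle\le Cc^2,\qquad t:=\langle h,x\rangle\gtrsim\sqrt{S_m/n}\asymp\sqrt\tau.$$

Let $P_0$ and $P_h$ be the laws of the sample under $b=0$ and $b=h$. The Hellinger affinity of $N(0,\sigma^2)$ and $N(\mu,\sigma^2)$ is $e^{-\mu^2/(8\sigma^2)}$. Conditioning on the $X_i$ and applying Jensen's inequality, we get
$$\rho:=\int\sqrt{dP_0\,dP_h}=E\exp\Big(-\frac1{8\sigma^2}\sum_i\langle h,X_i\rangle^2\Big)\ge e^{-Cc^2/(8\sigma^2)}.$$
Integrate the inequality $t\le|\hat T|+|\hat T-t|$ against $\sqrt{dP_0\,dP_h}$ and apply Cauchy–Schwarz:
$$t\rho\le\big(E_0\hat T^2\big)^{1/2}+\big(E_h(\hat T-t)^2\big)^{1/2}.$$
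One of the two risks is therefore at least $t^2\rho^2/4\gtrsim\tau$. ∎

**Remark.** For the boundary case $2\gamma=\alpha+1$, [2, Section 6] suggests the alternative $B_1=\sum_{\nu<j\le2\nu}j^{-\beta}\phi_j$ with $\nu=(n/\log n)^{1/(\alpha+2\beta-1)}$. For that choice $n\langle KB_1,B_1\rangle\asymp\log n$. The chi-squared quantity in their (6.2) is then unbounded, so their argument does not carry over as written. Spreading $h$ over all $j\le m$ avoids this difficulty.

## 5. Extension to all $\beta>1$: proof of Theorem 3

We repeat the three steps, now measuring $\Delta$ and $\eta$ relative to $K+\lambda I$. Put
$$A=(K+\lambda I)^{1/2},\qquad D=A^{-1}\Delta A^{-1},\qquad \zeta=A^{-1}\eta,\qquad U=A^{-1}(X-EX).$$
For a random scalar, vector or operator $W$, write $|W|_p=(E\|W\|^p)^{1/p}$, with $p$ even.

By (H2), $|\langle U,\phi_j\rangle|_p^2\lesssim\theta_j/(\theta_j+\lambda)\le1$. Minkowski's inequality then gives
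$$|U|_p^2\lesssim\sum_j\frac{\theta_j}{\theta_j+\lambda}\le m+\lambda^{-1}\sum_{j>m}\theta_j\lesssim m.$$
The formulas (4) hold for $D$ and $\zeta$, with $U$ in place of $Z$ and $E(U\otimes U)$ in place of $K$. Apply the Lemma to $U\otimes U$, $\langle U,\phi_j\rangle U$, $\varepsilon U$ and their factors. This gives
$$|D|_p\lesssim m/\sqrt n,\qquad |D\phi_j|_p+|\zeta|_p\lesssim\sqrt{m/n}.\tag{11}$$

Redefine
$$G=\{\|D\|\le\tfrac14\},\qquad G'=G\cap\{\|\zeta\|^2\le\lambda\}.$$
Since $\alpha,\beta>1$, (2) gives $m^2\le m^{\alpha+1}\lesssim n^{1-\delta}$ for some $\delta>0$. By (11) and Markov's inequality, $1-P(G')\lesssim n^{-p\delta/2}$ for each even $p$. On $G$ we have, as quadratic forms,
$$\tfrac34A^2\le\hat K+\lambda I\le\tfrac54A^2.\tag{12}$$
By the min–max formula, $\frac32\lambda\le\hat\theta_m+\lambda\le\frac52\lambda$. So (5) holds on $G$, and hence so does (8).

**Variance and truncation.** Work on $G$. For any $f\in H$, put $u=Rf$ and $V=\langle u,f\rangle=\langle\hat Ku,u\rangle$. As before, $\lambda\|u\|^2\le2V$. By (12),
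$$\|Au\|^2\le\tfrac43\big(V+\lambda\|u\|^2\big)\le4V.$$
Since $V\le\|Au\|\,\|A^{-1}f\|$, it follows that
$$\tfrac12\lambda\|Rf\|^2\le\langle Rf,f\rangle\le4\|A^{-1}f\|^2.$$
Taking $f=x$ gives (7). Taking $f=\eta$ gives $\|\hat b\|\le\|b\|+\sqrt8$ on $G'$, so (6) follows exactly as in Step 1.

**Bias.** On $G$, (5) and (12) give $\|QA\|^2=\|QA^2Q\|\le\frac43\cdot\frac52\lambda$. Also $Q\Delta\phi_j=(\theta_j+\lambda)^{1/2}QAD\phi_j$. Therefore (8) yields
$$\|Q\phi_j\|\lesssim(\lambda/\theta_j)^{1/2}\|D\phi_j\|\lesssim(j/m)^{\alpha/2}\|D\phi_j\|\qquad(j\in J).$$
Let $|f_j|\lesssim j^{-s}$ with $s>\frac12$. The first inequality in (9), together with (11), gives
$$|1_GQf|_4\lesssim n^{-1/2}\sum_{j\le m}(j/m)^{(\alpha-1)/2}j^{1/2-s}+m^{1/2-s}.$$
For $j\le m$ we have $j^{1/2-s}\le j^{-1}(1+m^{3/2-s})$. Moreover $\sum_{j\le m}(j/m)^{(\alpha-1)/2}j^{-1}\lesssim1$, because $\alpha>1$. Since $m\lesssim\sqrt n$, we obtain
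$$|1_GQf|_4\lesssim n^{-1/2}+m^{1/2-s}.$$
Apply this to $b$ and to $x$, and use Cauchy–Schwarz:
$$|1_G\langle Qb,Qx\rangle|_2\lesssim\big(n^{-1/2}+m^{1/2-\beta}\big)\big(n^{-1/2}+m^{1/2-\gamma}\big)\lesssim n^{-1/2}+m^{1-\beta-\gamma}.$$
Together with (6), (7) and (2), this proves (1). ∎

## Sources of the ingredients

The individual tools are standard, and no result from the papers below is used in the proofs.

- The identity (3) and the conditional bias–variance decomposition appear, for other losses, in [3] and [5, Lemma 1].
- Comparing $\hat K+\lambda I$ with $K+\lambda I$ is the usual change-of-norm argument of kernel regression; see [1, 5].
- Inequality (8) is a one-vector form of the Davis–Kahan argument [4].
- Treating separately the eigenvalues well above the cut-off is a device used for the reconstruction error of principal component analysis in [8] and [5].

The simplification comes from combining these tools with the factorization $|\langle Qb,x\rangle|\le\|Qb\|\,\|Qx\|$ and the coordinate bound (9). Together they replace all the eigenfunction expansions of [2].
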